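\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pair}[1]{\langle \nu, #1\rangle}

\begin{document}

\title{Exact kinetic Monte Carlo simulations with long-range electrostatic interactions at constant cost per event}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a lattice gas of charged particles, one hop changes the rate of every other hop. Kinetic Monte Carlo (kMC) methods that retain the full Coulomb interaction therefore spend $\OO(N)$ operations per event in a system of size $N$. We show that this cost can be made independent of $N$ without any approximation. The algorithm keeps approximate rates in a multilevel hierarchy and updates them with a delay. A random veto, which inspects at most one error term on average, then removes the effects of both the approximation and the delay. Events and waiting times have exactly the law given by the master equation, and in every configuration a proposed event is accepted with probability at least $1/e$. We prove that the amortized expected cost per executed event is $\OO(1)$ on crystalline hosts, $\OO(\log^*N)$ on lattices with arbitrary disorder, and $\OO(\log N)$ on amorphous hosts, always with $\OO(N)$ memory. The bounds are linear in the Coulomb coupling and uniform in the state of charge and the applied field. The results are analytical; no implementation is reported.
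\end{abstract}

\maketitle

\section{Introduction}

Ions in solid electrolytes and polarons in semiconductors move by rare, thermally activated hops. Kinetic Monte Carlo (kMC) simulates this motion as a Markov jump process, selecting one event per step according to its rate \cite{BKL,Gillespie}. For short-range interactions, a step changes few rates and can be carried out in a time independent of the system size $N$ \cite{Slepoy,kmos}. For Coulomb interactions, a step changes all rates, and cutting the interaction off alters the transport that one wants to compute \cite{Casalegno}.

To our knowledge, the best bounds for kMC with the untruncated interaction are linear. Saunders \emph{et al.}\ adapted the fast multipole method to obtain, at a chosen accuracy, a cost per event proportional to the number of charges \cite{SaundersKMC}. Ebrahimi Viand \emph{et al.}\ recently gave an exact update, in which the vector of rates is multiplied by a precomputed vector after each event \cite{Viand}. It takes $\OO(N)$ operations per event and, on periodic lattices, $\OO(N)$ memory. Sublinear costs are known for equilibrium sampling and Metropolis dynamics. There, one Coulomb energy difference can be evaluated to fixed accuracy in $\OO(\log N)$ operations \cite{Hoft,SaundersMC,Gao}, acceptance can be decided from partial sums \cite{MullerPRX,MullerPRL}, and factorized filters reach $\OO(1)$ per move by changing the dynamics \cite{Kapfer,Michel}. These methods judge a single proposed move. They do not select among $\OO(N)$ competing events whose rates span many orders of magnitude.

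In this work, we simulate the model of Ref.~\cite{Viand} exactly, for charge-conserving events, at a cost per event that does not grow with $N$ on a crystalline host. We also cover disordered and amorphous hosts, for which Ref.~\cite{Viand} leaves efficient storage to future work. As an example, we show that the cubic lattice model studied there can be simulated at a cost per hop that is at most linear in the inverse temperature and independent of size, state of charge (SOC), and field.

Several ingredients are known. Rejection against rate bounds is thinning \cite{Lewis}, which has been used to postpone rate updates in reaction networks \cite{Thanh} and to treat elastic interactions in kMC \cite{Schulze}. Testing a Poisson number of randomly chosen terms is the device behind Refs.~\cite{Beskos,Fukui} and is closely related to Refs.~\cite{Kapfer,Michel}. The splitting of the kernel and the translation of expansions come from multipole and multilevel summation \cite{Greengard,Brandt}. We also use dynamic samplers \cite{MVN,HMM} and the tabulation of small subproblems \cite{Arlazarov}. What is new is a delayed update scheme that has bounded work per event and whose entire error is a sum of individually accessible terms with summable bounds.

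\section{Theory}

The host occupies the box $[0,S)^3$, with integer $S$ and $N=S^3$. The boundaries are open or periodic, and in the latter case distances refer to the nearest image. Following Ref.~\cite{Viand}, the state is a binary vector $x$, whose entry $x_i$ tells whether a given species with charge $q_i$ is present at the position $\bm r_i$. A process $\nu$ changes $x$ to $x+d_\nu$ and has the propensity
\begin{equation}\label{eq:rate}
a_\nu(x)=\theta_\nu(x)\,k_\nu\, e^{-\beta(E_{0,\nu}+\alpha\Delta E_\nu(x))}.
\end{equation}
Here, $\theta_\nu\in\{0,1\}$ indicates feasibility, $k_\nu$ is the attempt frequency, $\beta$ the inverse temperature, $E_{0,\nu}$ the bare barrier, and $\alpha$ the Br{\o}nsted--Evans--Polanyi coefficient. $\Delta E_\nu$ is the change of the energy $x^TVx$, with $V$ symmetric, minus the work done by a constant external field. As $\Delta E_\nu$ is affine in $x$,
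\begin{equation}\label{eq:h}
a_\nu=\theta_\nu e^{h_\nu},\qquad h_\nu(x)=b_\nu-2\alpha\beta\, d_\nu^TVx ,
\end{equation}
where $b_\nu$ does not depend on $x$. We use this formula for $h_\nu$ whether or not $\nu$ is feasible.

We assign a position $\bm r_\nu$ to each process and make three assumptions. They involve a fixed range $r_c\ge1$ and a dimensionless coupling $\Gamma\ge1$.

(i) \emph{Locality.} Each unit cube contains $\OO(1)$ entries and processes, and $q_i=\OO(1)$. Both $d_\nu$ and $\theta_\nu$ involve only entries within the distance $r_c$ of $\bm r_\nu$.

(ii) \emph{Charge conservation.} $\sum_iq_id_{\nu,i}=0$ for all $\nu$.

(iii) \emph{Coulomb decay.} If $|\bm r_i-\bm r_k|\le r_c$, then $|\alpha\beta V_{ik}|\lesssim\Gamma$. Otherwise, $-2\alpha\beta V_{ik}=q_iq_k\,v(\bm r_i-\bm r_k)$, where
\begin{equation}\label{eq:decay}
|\partial^\gamma v(\bm r)|\lesssim\Gamma\,|\bm r|^{-1-|\gamma|}\qquad(\bm r\neq0,\ |\gamma|\le14).
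\end{equation}
In a periodic box, $v$ is periodic.

Throughout, the constants in $\lesssim$ and $\OO(\cdot)$ are independent of $N$, $\Gamma$, the $b_\nu$, the trajectory, and the level indices introduced below. Non-cubic unit cells are included by working in lattice coordinates.

We speak of a \emph{lattice host} if the dipoles
\begin{equation}
\bm\mu_\nu=\sum_iq_id_{\nu,i}(\bm r_i-\bm r_\nu)
\end{equation}
take $\OO(1)$ distinct values. This allows missing sites and arbitrary barriers and site energies. A lattice host is \emph{crystalline} if the box is periodic and the model is invariant under unit translations, except that $b_\nu$ may vary by $\OO(\Gamma)$ among the translates of a process. All remaining hosts are called \emph{amorphous}.

We count operations in exact real arithmetic. Elementary functions, rounding, uniform random numbers, and operations on $\OO(\log N)$-bit words have unit cost. So does the evaluation of $V_{ik}$, of $v$, or of a derivative of $v$. For a crystal, the values needed form a table of size $\OO(N)$, which we regard as input. We use one external result \cite{MVN} (see also Ref.~\cite{HMM}): $m$ nonnegative real weights can be kept in a structure of size $\OO(m)$ that changes one weight, or draws an index with probability proportional to its weight, in $\OO(1)$ expected time. We call this structure a \emph{sampler}. For fixed weights, an alias table does the same job \cite{Walker}.

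\medskip
\noindent\textbf{Main result.} \emph{Under assumptions (i)--(iii), the jump process with propensities (\ref{eq:rate}) can be simulated exactly with $\OO(N)$ memory. For every initial state and every $n$, the expected cost of the first $n$ executed events is $\OO(\Gamma N+nC)$, where}
\begin{equation}\label{eq:main}
C=\begin{cases}
\Gamma & \text{for crystalline hosts},\\
\Gamma\log^*N & \text{for lattice hosts},\\
\Gamma\log N & \text{for amorphous hosts}.
\end{cases}
\end{equation}

Here, $\log^*N$ is the number of times that $\log_2$ must be applied to $N$ to reach a value of at most one. The rest of this section constructs the algorithm and proves that it is exact. Section~\ref{sec:results} proves the cost bounds.

\subsection{Kinetic Monte Carlo with a Random Veto}\label{sec:veto}

Suppose that we store approximate exponents $\hat h_\nu$ whose errors can be written as
\begin{equation}\label{eq:terms}
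h_\nu-\hat h_\nu=\sum_mD_{\nu,m},\qquad |D_{\nu,m}|\le w_m,
\end{equation}
with fixed bounds $w_m>0$ of total $W=\sum_mw_m$. Algorithm~\ref{alg:veto} then generates exact trajectories without evaluating this sum.

\begin{algorithm}[H]
\caption{kMC with a random veto}\label{alg:veto}
\begin{algorithmic}[1]
\Repeat
\State Advance the time by an exponential random variable with rate $e^W\sum_\nu\theta_\nu e^{\hat h_\nu}$
\State Draw $\nu$ with probability proportional to $\theta_\nu e^{\hat h_\nu}$
\State Draw a Poisson number $M$ with mean $2W$
\For{$M$ independent trials}
\State Draw $m$ with probability $w_m/W$
\State Veto with probability $(w_m-D_{\nu,m})/(2w_m)$
\EndFor
\State If there was no veto, call \textsc{Execute}$(\nu)$
\Until{the run ends or no process is feasible}
\end{algorithmic}
\end{algorithm}

Given $\nu$, the number of vetoes is Poisson distributed with mean
\begin{equation}
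2W\sum_m\frac{w_m}{W}\,\frac{w_m-D_{\nu,m}}{2w_m}=W-(h_\nu-\hat h_\nu).
\end{equation}
The proposal is thus accepted with probability
\begin{equation}\label{eq:accept}
e^{h_\nu-\hat h_\nu-W}\ge e^{-2W}.
\end{equation}
A rejection changes nothing but the time. Until the next acceptance, the proposals of the different processes therefore form independent Poisson processes with rates $\theta_\nu e^{\hat h_\nu+W}$. By Eq.~\eqref{eq:accept}, the accepted proposals form independent Poisson processes with rates $a_\nu(x)$. Conditional on the entire past, the waiting time is hence exponential with rate $a=\sum_\nu a_\nu(x)$, and the next event is, independently, $\nu$ with probability $a_\nu(x)/a$. This is the required law.

It remains to maintain Eq.~\eqref{eq:terms} cheaply, with $W\le1/2$ and with terms that can be drawn and evaluated in constant time.

\subsection{Multilevel Form of the Propensities}\label{sec:multilevel}

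We choose a base level $j_0$ with
\begin{equation}\label{eq:j0}
j_0\ge j_{\min},\qquad 512^{j_0}\ge\Gamma .
\end{equation}
The constant $j_{\min}$ satisfies $4^{j_{\min}}\ge2r_c$ and will be fixed in Sec.~\ref{sec:error}. Let $L$ be the smallest integer with $8^L>S/2$. We assume $L>j_0$ and treat smaller boxes in Sec.~\ref{sec:performance}.

Take a smooth function $\varphi$ that equals one on $[0,1/2]$ and zero on $[1,\infty)$. Set $\varphi_j(\bm r)=\varphi(|\bm r|/8^j)$ for $j<L$, set $\varphi_L=1$, and define
\begin{equation}
v_j=(\varphi_j-\varphi_{j-1})\,v,\qquad j_0\le j\le L .
\end{equation}
Within the box, $v_j$ has range $\OO(8^j)$. It vanishes for $|\bm r|\le8^{j-1}/2$, so Eq.~\eqref{eq:decay} and the product rule give
\begin{equation}\label{eq:vj}
|\partial^\gamma v_j|\lesssim\Gamma\,8^{-(1+|\gamma|)j},\qquad|\gamma|\le14 .
\end{equation}
The near-field matrix
\begin{equation}
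U_{ik}=-2\alpha\beta V_{ik}-q_iq_k\sum_jv_j(\bm r_i-\bm r_k)
\end{equation}
vanishes beyond the distance $8^{j_0}$.

At level $j$, we divide the box into \emph{blocks} along the grid $4^j\mathbb Z^3$. Blocks may be cut by the boundary, and each has at most $64$ children at level $j-1$. The ratio of block size to interaction range is $2^{-j}$, so expansions of fixed order become more accurate at higher levels. For a level-$j$ block $A$, let $\bm c_A$ be the center of the uncut cube, and let $A^+$ be the cube of side $2\cdot4^j$ around $\bm c_A$. The enlarged cube of a child lies in that of its parent. We denote by $A_j(\nu)$ the level-$j$ block containing $\bm r_\nu$.

The effect of a potential $P$ on the exponent of $\nu$ is
\begin{equation}
\pair{P}=\sum_iq_id_{\nu,i}P(\bm r_i),
\end{equation}
where periodic images are taken next to $\bm r_\nu$. If $\bm r_\nu\in A$, all these positions lie in $A^+$. By charge conservation, constants do not contribute, and
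\begin{equation}\label{eq:pairing}
|\pair{P}|\lesssim\sup_{A^+}|\nabla P|,\qquad \pair{\bm g\cdot\bm r}=\bm\mu_\nu\cdot\bm g .
\end{equation}

Let $A$ and $B$ be level-$j$ blocks with $\bm r_k\in B$. Take the Taylor polynomial of degree $13$ of $v_j$ around $\bm c_A-\bm c_B$, and denote its value at $\bm r-\bm r_k$ by $p_{A,k}(\bm r)$. The remainder is $R_{A,k}(\bm r)=v_j(\bm r-\bm r_k)-p_{A,k}(\bm r)$. For $\bm r\in A^+$, the distance from the expansion point is $\OO(4^j)$. Taylor's theorem and Eq.~\eqref{eq:vj} then give
\begin{equation}\label{eq:taylor}
\begin{split}
|\nabla R_{A,k}|&\lesssim\Gamma\,8^{-15j}4^{13j}=\Gamma\,2^{-19j},\\
|\nabla^2R_{A,k}|&\lesssim\Gamma\,8^{-15j}4^{12j}=\Gamma\,2^{-21j},
\end{split}
\end{equation}
where $\nabla^2$ is the Hessian. Both $p_{A,k}$ and $R_{A,k}$ vanish on $A^+$ unless $\bm r_k$ is within $\OO(8^j)$ of $A$. With the linear map
\begin{equation}
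P_A[z]=\sum_kq_kz_k\,p_{A,k},
\end{equation}
Eq.~\eqref{eq:h} becomes the identity
\begin{equation}\label{eq:split}
\begin{split}
h_\nu={}&b_\nu+d_\nu^TUx+\sum_j\pair{P_{A_j(\nu)}[x]}\\
&+\sum_j\sum_kq_kx_k\pair{R_{A_j(\nu),k}} .
\end{split}
\end{equation}

We need two properties of $P_A$. First, $P_A[z]$ depends on $z$ only through the level-$j$ moments
\begin{equation}\label{eq:moments}
\sum_{k:\,\bm r_k\in B}q_kz_k(\bm r_k-\bm c_B)^\gamma,\qquad|\gamma|\le13 .
\end{equation}
By the binomial theorem, moments and polynomials can be moved to another center exactly in $\OO(1)$ operations. Second, a single event $\chi$ satisfies, on $A^+$,
\begin{equation}\label{eq:hop}
|\nabla P_A[d_\chi]|\lesssim\Gamma\,2^{-9j},\qquad
|\nabla^2P_A[d_\chi]|\lesssim\Gamma\,2^{-12j}.
\end{equation}
Indeed, charge conservation bounds the first and second derivatives of $\sum_kq_kd_{\chi,k}v_j(\bm r-\bm r_k)$ by the second and third derivatives of $v_j$. These are $\OO(\Gamma8^{-3j})$ and $\OO(\Gamma8^{-4j})$, and the remainders \eqref{eq:taylor} are smaller. In particular, Eq.~\eqref{eq:hop} holds for hops across block boundaries.

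\subsection{Delayed Update Rules}

Visiting every level after each event would cost $\OO(\log N)$. Instead, an event is reported directly only to the \emph{hub} levels
\begin{equation}
j_0,\qquad j_1=2^{j_0},\qquad j_2=2^{j_1},\qquad\dots
\end{equation}
The number of hubs up to $L$ is $H=\OO(\log^*N)$. For any level $j$, the smallest hub strictly above $j$ is denoted by $j^+$ and satisfies $j^+\le2^j$.

Besides $x$, $\theta_\nu$, and $d_\nu^TUx$, we store the following data.

Each block $B$ holds a \emph{packet} of executed events $\chi$ with $\bm r_\chi\in B$. Only their number $n_B$ and the moments \eqref{eq:moments} of $z_B=\sum_\chi d_\chi$ are kept. These moments vanish except in the $\OO(1)$ blocks within $r_c$ of $B$, so a packet has constant size.

Each level-$j$ block $A$ also holds a \emph{pending polynomial} $Q_A$ of degree at most $13$. We measure a polynomial $Q=\sum_\gamma Q_\gamma(\bm r-\bm c_A)^\gamma$ by
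\begin{equation}
\|Q\|_A=\sum_{|\gamma|\ge1}|Q_\gamma|\,4^{(|\gamma|-1)j}.
\end{equation}
Up to constant factors, this equals $\sup_{A^+}|\nabla Q|$, because after rescaling $A^+$ to a fixed cube both are norms on the same finite-dimensional space of polynomials modulo constants.

Finally, each block at a hub level holds a uniform field $\bm g_A$, and each process holds a number $y_\nu$. The approximate exponents are defined by
\begin{equation}\label{eq:hhat}
\hat h_\nu=y_\nu+d_\nu^TUx+\sum_{\text{hubs }j\le L}\bm\mu_\nu\cdot\bm g_{A_j(\nu)} .
\end{equation}
Initially, all packets are empty, $Q_A=0$, $\bm g_A=0$, and
\begin{equation}\label{eq:init}
y_\nu=b_\nu+\sum_j\pair{P_{A_j(\nu)}[x]} .
\end{equation}

Algorithm~\ref{alg:update} gives the update rules. A packet is \emph{sent} once it contains enough events. A pending polynomial is \emph{pushed} down once it exceeds the threshold $\delta_j=2^{-j}$.

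\begin{algorithm}[H]
\caption{Delayed update ($j$ is the level of the block)}\label{alg:update}
\begin{algorithmic}[1]
\Procedure{Execute}{$\chi$}
\State $x\gets x+d_\chi$; update the affected $\theta_\nu$ and $d_\nu^TUx$
\For{each hub $j\le L$}
\State Add $\chi$ to the packet of $A_j(\chi)$
\State \textsc{Send}$(A_j(\chi))$
\EndFor
\EndProcedure
\Procedure{Send}{$B$}
\If{$n_B\ge16^j/\Gamma$}
\State \textsc{Receive}$(A,P_A[z_B])$ for all level-$j$ blocks $A$ in range of $B$
\If{$j<L$ and $j+1$ is not a hub}
\State Add the packet to that of the parent $B'$
\State \textsc{Send}$(B')$
\EndIf
\State Empty the packet of $B$
\EndIf
\EndProcedure
\Procedure{Receive}{$A,P$}
\If{$j$ is a hub}
\State $\bm g_A\gets\bm g_A+\nabla P(\bm c_A)$
\State $P\gets P-\nabla P(\bm c_A)\cdot(\bm r-\bm c_A)$
\EndIf
\State $Q_A\gets Q_A+P$
\If{$\|Q_A\|_A>\delta_j$}
\If{$j>j_0$}
\State \textsc{Receive}$(A',Q_A)$ for all children $A'$
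\Else
\State $y_\nu\gets y_\nu+\pair{Q_A}$ for all $\nu$ with $\bm r_\nu\in A$
\EndIf
\State $Q_A\gets0$
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

Between events, every level-$j$ block satisfies
\begin{equation}\label{eq:invariant}
n_B<16^j/\Gamma,\qquad\|Q_A\|_A\le\delta_j .
\end{equation}

\subsection{Error of the Stored Propensities}\label{sec:error}

Consider the quantity
\begin{equation}
Y_\nu=\hat h_\nu-d_\nu^TUx+\sum_j\pair{Q_{A_j(\nu)}} .
\end{equation}
By Eq.~\eqref{eq:pairing}, moving a linear part into $\bm g_A$ does not change $Y_\nu$, and neither does a push. A call \textsc{Receive}$(A,P)$ made by \textsc{Send} therefore adds $\pair{P}$ to $Y_\nu$ if $\bm r_\nu\in A$, and nothing otherwise. Hence
\begin{equation}\label{eq:Y}
Y_\nu=b_\nu+\sum_l\pair{P_{A_l(\nu)}[x^{(l)}]},
\end{equation}
where $x^{(l)}$ is the initial state plus all $d_\chi$ that have been sent at level $l$. An executed event that has not been sent at level $l$ lies in exactly one packet at the levels from the last hub not above $l$ up to $l$. These are the levels $j$ with $j\le l<j^+$, so
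\begin{equation}\label{eq:xl}
x-x^{(l)}=\sum_{j:\,j\le l<j^+}\ \sum_{B\text{ at level }j}z_B .
\end{equation}
Inserting Eqs.~\eqref{eq:Y} and \eqref{eq:xl} into Eq.~\eqref{eq:split} yields
\begin{equation}\label{eq:error}
\begin{split}
h_\nu-\hat h_\nu={}&\sum_j\pair{Q_{A_j(\nu)}}\\
&+\sum_{j,l:\,j\le l<j^+}\ \sum_{B\text{ at level }j}\pair{P_{A_l(\nu)}[z_B]}\\
&+\sum_j\sum_kq_kx_k\pair{R_{A_j(\nu),k}} ,
\end{split}
\end{equation}
with all levels between $j_0$ and $L$. We take the individual summands as the terms $D_{\nu,m}$ and bound the three lines in turn.

In the first line, the term of level $j$ is $\OO(\delta_j)=\OO(2^{-j})$ by Eqs.~\eqref{eq:pairing} and \eqref{eq:invariant}.

In the second line, each term is $\OO(n_B\Gamma2^{-9l})=\OO(2^{4j-9l})$ by Eqs.~\eqref{eq:hop} and \eqref{eq:invariant}. Only the $\OO(2^{9l-6j})$ blocks within $\OO(8^l)$ of $\bm r_\nu$ contribute. For each $j$, there are at most $2^j$ values of $l$. The bounds for level $j$ thus add up to $\OO(2^{j}\,2^{9l-6j}\,2^{4j-9l})=\OO(2^{-j})$.

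In the third line, each term is $\OO(\Gamma2^{-19j})$ by Eq.~\eqref{eq:taylor}, and $\OO(2^{9j})$ entries are in range. The bounds for level $j$ add up to $\OO(\Gamma2^{-10j})$, which is $\OO(2^{-j})$ by Eq.~\eqref{eq:j0}.

Summing over the levels gives
\begin{equation}\label{eq:W}
W\le C_W\,2^{-j_0},
\end{equation}
with a constant $C_W$ that does not depend on $j_0$ or $j_{\min}$. We fix $j_{\min}$ such that $C_W2^{-j_{\min}}\le1/4$. The bound holds after any number of events.

To draw a term, we group the terms by their line and by $j$ or $(j,l)$. Within a group, the bounds are equal. A term is labeled by the offset of its block or unit cube from the one containing $\bm r_\nu$ and, in the third line, by a slot number within that cube. The offsets run over a fixed cube, limited to one period in a periodic box. Labels that match no block or entry represent zero terms, so the $w_m$ are the same for all $\nu$. One alias table selects the group, and uniform random integers select the label. The selected term requires one polynomial, one packet, or one entry of $x$, and is evaluated in $\OO(1)$ operations. All requirements of Sec.~\ref{sec:veto} are met, and the simulation is exact.

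\section{Results: cost per event}\label{sec:results}

\subsection{Computational Performance}\label{sec:performance}

We first count the updates caused by an arbitrary sequence of $n$ events. An event is sent at most once per level, so at most $n\Gamma16^{-j}$ packets are sent at level $j$. Each reaches $\OO((8^j/4^j)^3)=\OO(8^j)$ blocks. The resulting number of calls of \textsc{Receive} is
\begin{equation}\label{eq:sends}
\OO\Big(n\Gamma\sum_j2^{-j}\Big)=\OO(n\Gamma).
\end{equation}

Next we count the pushes. Let $A$ be a level-$j$ block, $A_l$ its ancestor at level $l\ge j$ (with $A_j=A$), and $j^*$ the smallest hub with $j^*\ge j$. By linearity, everything that is added to $Q_A$ is a sum of pieces, each stemming from one event $\chi$ sent at one level $l\ge j$. A given piece reaches $A$ at most once.

If $l<j^*$, the piece has passed no hub and equals $P_{A_l}[d_\chi]$. By Eq.~\eqref{eq:hop}, its norm is $\OO(\Gamma2^{-9l})$. If $l\ge j^*$, the piece differs from $P_{A_l}[d_\chi]$ by an affine function, and its gradient vanishes at the center of $A_{j^*}$. The Hessian bound in Eq.~\eqref{eq:hop} then shows that its norm is $\OO(4^{j^*}\Gamma2^{-12l})$.

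For given $\chi$ and $l$, the piece is nonzero in $\OO(2^{9l-6j})$ level-$j$ blocks. The total norm that one event can deliver to level $j$ is therefore at most $\sigma_j$, with
\begin{equation}\label{eq:sigma}
\begin{split}
\sigma_j&\lesssim\Gamma2^{-6j}\Big(j^*-j+4^{j^*}\sum_{l\ge j^*}8^{-l}\Big)\\
&\lesssim\Gamma2^{-6j}\big(j^*-j+2^{-j^*}\big).
\end{split}
\end{equation}
By the triangle inequality, each push uses up pieces of total norm greater than $\delta_j$. There are thus at most $n\sigma_j/\delta_j$ pushes at level $j$.

For $j>j_0$, we use $j^*\le2^j$ and obtain $\OO(n\Gamma2^{-4j})$ pushes, each with at most $64$ calls of \textsc{Receive}. For $j=j_0$, we have $j^*=j_0$ and obtain $\OO(n\Gamma2^{-6j_0})$ pushes, each of which changes $\OO(2^{6j_0})$ values $y_\nu$. Together with Eq.~\eqref{eq:sends}, this shows that all packets, polynomials, fields $\bm g_A$, and values $y_\nu$ are maintained with
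\begin{equation}\label{eq:far}
\OO\big(n(\Gamma+H)\big)
\end{equation}
operations, of which $\OO(n\Gamma)$ change a $\bm g_A$ or a $y_\nu$. In addition, each event changes $\theta_\nu$ or $d_\nu^TUx$ for $\OO(512^{j_0})$ processes.

\textbf{Lattice hosts:}
We divide the processes into $\OO(1)$ classes $s$, each with a common dipole $\bm\mu_s$. A change of $\bm g_A$ multiplies all weights of one class in $A$ by the same factor. For a block $A$ at level $j_0$, we therefore store
\begin{equation}\label{eq:Z0}
Z_{A,s}=e^{\bm\mu_s\cdot\bm g_A}\sum_{\nu\in s,\ \bm r_\nu\in A}\theta_\nu e^{y_\nu+d_\nu^TUx},
\end{equation}
and for a block at a higher hub
\begin{equation}\label{eq:Z1}
Z_{A,s}=e^{\bm\mu_s\cdot\bm g_A}\sum_{A'\subset A}Z_{A',s},
\end{equation}
where $A'$ runs over the blocks of the preceding hub. By Eq.~\eqref{eq:hhat}, the sum of the $Z_{A,s}$ at the highest hub is $\sum_\nu\theta_\nu e^{\hat h_\nu}$. Each of these sums is kept as a running total, with its summands in a sampler.

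A proposal takes $H+1$ successive draws. A change of $\theta_\nu$, $d_\nu^TUx$, $y_\nu$, or $\bm g_A$ takes $\OO(H)$ sampler updates. By Eq.~\eqref{eq:accept}, the expected number of proposals per event is at most $e^{2W}$. The amortized expected cost per event is thus
\begin{equation}\label{eq:cost}
\OO\big((\Gamma+512^{j_0})H\big).
\end{equation}
The smallest $j_0$ allowed by Eq.~\eqref{eq:j0} has $512^{j_0}\lesssim\Gamma$, which gives the second line of Eq.~\eqref{eq:main}.

\textbf{Amorphous hosts:}
We take the same $j_0$ but omit the hub step in \textsc{Receive}, so that all $\bm g_A$ remain zero. The weights $\theta_\nu e^{\hat h_\nu}$ are kept in a single sampler. We also raise the thresholds to $\delta_j=2^{j_0-j_{\min}-j}$. Equation~\eqref{eq:error} is unchanged, and its bounds now add up to at most $C_W2^{-j_{\min}}\le1/4$.

All pieces have norm $\OO(\Gamma2^{-9l})$, so Eq.~\eqref{eq:sigma} is replaced by $\sigma_j\lesssim\Gamma L2^{-6j}$. There are then $\OO(n\Gamma L2^{-5j-j_0})$ pushes at level $j$ and $\OO(n\Gamma L)$ changes of the $y_\nu$, each with one sampler update. Since $H\le L\lesssim\log N$, the third line of Eq.~\eqref{eq:main} follows.

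\textbf{Memory and initialization:}
Every block and process carries $\OO(1)$ numbers and contributes $\OO(1)$ sampler entries, so the memory is $\OO(N)$. To evaluate Eq.~\eqref{eq:init}, we accumulate the moments of $x$ upward, convert them to polynomials, and add the polynomials downward. The number of interacting pairs of blocks is
\begin{equation}
\OO\Big(\sum_{j\le L}(1+S/4^j)^3\,8^j\Big)=\OO(N),
\end{equation}
so this takes $\OO(N)$ operations. The near field takes $\OO(512^{j_0}N)=\OO(\Gamma N)$.

Finally, if $L\le j_0$, then $N\lesssim512^{j_0}$. For the choices of $j_0$ made here and below, this implies $N\lesssim\Gamma$. Updating all $h_\nu$ directly then meets the stated bounds.

\subsection{Constant Cost on Crystalline Hosts}\label{sec:crystal}

On a crystal, we remove the factor $H$ by raising the base level and tabulating the near field. The classes are now the sets of translates of a process. Let $j_0\ge j_{\min}$ be the smallest integer with
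\begin{equation}
512^{j_0}\ge\max\big(\Gamma,\sqrt{\log N}\big).
\end{equation}
Then $j_1\ge(\log N)^{1/18}$, so $j_2=2^{j_1}$ exceeds $L$ for large $N$, and $H=\OO(1)$. If $\Gamma\ge\sqrt{\log N}$, or if $N$ is below any fixed threshold, Eq.~\eqref{eq:cost} is already $\OO(\Gamma)$. We may therefore assume that $N$ is large and
\begin{equation}\label{eq:small}
\Gamma\le512^{j_0}\lesssim\sqrt{\log N}.
\end{equation}

Divide the box into \emph{cells} along the grid $4^{\lceil3j_0/2\rceil}\mathbb Z^3$. An uncut cell has side $8^{j_0}$ or $2\cdot8^{j_0}$. Each cell is a union of level-$j_0$ blocks and lies in a single block of every higher hub. With the rounding $[t]=\lfloor8t\rfloor/8$, define
\begin{equation}
u_\nu=[y_\nu]+[\bm\mu_\nu\cdot\bm g_{A_{j_0}(\nu)}]+d_\nu^TUx .
\end{equation}
In Algorithm~\ref{alg:veto}, we use $u_\nu$ in place of the corresponding three terms of Eq.~\eqref{eq:hhat}. The unrounded $y_\nu$ and $\bm g_A$ are still maintained. The rounding error is thus one further term in Eq.~\eqref{eq:terms}, available in constant time and bounded by $1/4$. This gives $W\le1/2$.

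The $u_\nu$ of one class vary little within a cell. To see this, let $\nu'$ be a unit translate of $\nu$. By (ii) and (iii), the coefficient of $x_k$ in $h_\nu-h_{\nu'}$ is $\OO(\Gamma(1+|\bm r_k-\bm r_\nu|)^{-3})$. Summing over $k$ gives $|h_\nu-h_{\nu'}|\lesssim\Gamma\log N$ in every state. Two processes of the same class and cell are connected by $\OO(8^{j_0})$ unit translations and have the same contributions from the higher hubs. Between events, Eqs.~\eqref{eq:terms} and \eqref{eq:small} therefore imply
\begin{equation}\label{eq:window}
|u_\nu-u_{\nu'}|\lesssim\Gamma\,8^{j_0}\log N\lesssim(\log N)^{5/3}.
\end{equation}
For large $N$, this is less than $K/2$, where $K=\lceil(\log N)^2\rceil$.

For each cell and class, we store a \emph{key} with fixed fields for the following data:
\begin{itemize}
\item the class and the shape of the cell, which is one of at most eight;
\item the entries $x_i$ within $8^{j_0}+r_c$ of the cell;
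\item $[y_\nu]$ modulo $K$ for the processes of this class in the cell;
\item $[\bm\mu_s\cdot\bm g_A]$ modulo $K$ for the level-$j_0$ blocks in the cell.
\end{itemize}
A key has $\OO(512^{j_0}\log K)=\OO(\sqrt{\log N}\log\log N)$ bits. It fits in one word, and there are $N^{o(1)}$ possible keys.

By translation invariance, the key determines $\theta_\nu$ and $d_\nu^TUx$ for all its processes. Let $\nu_0$ be the first of them in a fixed order. The key determines $u_\nu-u_{\nu_0}$ modulo $K$ and hence, by Eq.~\eqref{eq:window}, exactly. For every possible key, we tabulate $d_{\nu_0}^TUx$, the sum $\sum_\nu\theta_\nu e^{u_\nu-u_{\nu_0}}$, and an alias table for its summands. This takes $N^{o(1)}$ time and memory.

The weight $\sum_\nu\theta_\nu e^{u_\nu}$ of a cell and class is now available in constant time, as is a draw from it. These weights take the place of Eq.~\eqref{eq:Z0} in the nested samplers. Changing one $x_i$, $y_\nu$, or level-$j_0$ field $\bm g_A$ alters one field in each of $\OO(1)$ keys. At the end of \textsc{Execute}, we look up the weights of the affected keys and update the samplers.

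The near field thus costs $\OO(1)$ per event, and its initialization costs $\OO(N)$. The remaining work is bounded by Eq.~\eqref{eq:far} with $H=\OO(1)$. This gives the first line of Eq.~\eqref{eq:main} and completes the proof of the main result.

\subsection{Parametric Dependence for the Cubic Host Lattice}

The example of Ref.~\cite{Viand} has one species on a simple cubic lattice, nearest-neighbor hops, and $\alpha=1/2$. Apart from $S$ and the SOC, it has two parameters, a dimensionless temperature $\lambda_T$ and a dimensionless field $\lambda_F$. Assumptions (i) and (ii) hold with $r_c=1$, and there are six classes of processes.

With periodic (Ewald) electrostatics, $v$ is a fixed multiple of $\lambda_T^{-1}S^{-1}G(\bm r/S)$, where $G$ solves $-\Delta G=4\pi(\delta-1)$ on the unit torus. The function $G(\bm r)-1/|\bm r|$, with $|\bm r|$ the Euclidean norm, has a constant Laplacian on $(-1,1)^3$. It is therefore smooth there, with bounded derivatives on $[-1/2,1/2]^3$. Consequently,
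\begin{equation}
|\partial^\gamma v(\bm r)|\lesssim\frac{|\bm r|^{-1-|\gamma|}+S^{-1-|\gamma|}}{\lambda_T}
\lesssim\frac{|\bm r|^{-1-|\gamma|}}{\lambda_T},
\end{equation}
and (iii) holds with $\Gamma=1+\lambda_T^{-1}$. The field enters only through the $b_\nu$, which are constant within each class, so the host is crystalline. The cost per executed hop is
\begin{equation}
\OO(1+\lambda_T^{-1})
\end{equation}
for every $S$, SOC, and $\lambda_F$. A run with a fixed number of hops per site takes $\OO(N)$ operations at a given temperature, compared with $\OO(N^2)$ for the update of Ref.~\cite{Viand}. This includes the nearly frozen superlattice at half filling, where that study could not converge the current with system size.

\section{Discussion}

\textbf{Origin of the gain:}
One hop shifts the exponent of another hop at distance $r$ by $\OO(\Gamma/r^3)$. The sum of these shifts grows like $\Gamma\log N$, which is the cost we obtain for amorphous hosts. The logarithm comes from the locally uniform part of the field, since the variation of the field decays like $r^{-4}$ and is summable. On a lattice, a uniform field rescales whole classes of rates and can be stored once per block. Equation~\eqref{eq:sigma} expresses this saving.

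\textbf{Comparison with null-event schemes:}
A fast evaluation of single energy differences \cite{Hoft,SaundersMC,Gao} could be combined with uniform proposals and a fixed bound on the rates. The number of trials per event would then be the ratio of this bound to the mean rate. That ratio is exponentially large in $\lambda_T^{-1}$ in a frozen state. For the rates \eqref{eq:rate}, a bound valid in all states even grows exponentially with $S$, because a filled half of the box produces a field proportional to $S$. In Algorithm~\ref{alg:veto}, every proposal rate stays within a factor $e$ of the true rate.

\textbf{Scope:}
We require local, charge-conserving processes and a smooth tail of the interaction, whereas the multiplicative update of Ref.~\cite{Viand} applies to any quadratic energy. Several species, concerted hops, and local recombination are covered, but the injection of net charge is not. We also use the exponential form of Eq.~\eqref{eq:rate}, so rates with clipped barriers are outside the present result. The cost is amortized: an occasional event triggers a large update. As in Ref.~\cite{Viand}, exactness refers to exact arithmetic.

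\textbf{Prefactors:}
The parameters were chosen for a short proof, and the constants are large. A polynomial of degree $13$ has $560$ coefficients. For a degree $5\le p\le13$, the bounds \eqref{eq:taylor} become $\Gamma2^{-(p+6)j}$ and $\Gamma2^{-(p+8)j}$. The argument then goes through if $2^{(p-4)j_0}\ge\Gamma$, which replaces $\Gamma$ by $\Gamma^{9/(p-4)}$ in the main result and leaves the dependence on $N$ unchanged. The tables of Sec.~\ref{sec:crystal} matter only asymptotically, since $j_0\ge3$ gives $H\le2$ for all $S\le8^{255}$. If ordinary binary trees replace the samplers, their depths add up to $\OO(\log N)$, and lattice hosts still cost only $\OO(\Gamma\log N)$ per event. We have not implemented the method or determined the size at which it overtakes the vectorized update of Ref.~\cite{Viand}. We expect the latter to remain faster for the boxes with $S\le32$ used there.

\section{Conclusion}

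We have shown that exact kMC with Coulomb interactions does not require all rates to be updated after each event. Delayed multilevel updates keep every rate correct to within a constant factor, and a random veto restores the exact continuous-time dynamics. On crystalline hosts, the cost per event drops from $\OO(N)$ to $\OO(1)$, which is the optimal dependence on system size and the same as for short-range models. It is $\OO(\log^*N)$ on disordered lattices and $\OO(\log N)$ on amorphous hosts, with linear memory in all cases. The next steps are an implementation with tuned expansions and an extension to charge exchange with electrodes.

\begin{thebibliography}{99}

\bibitem{BKL} A. B. Bortz, M. H. Kalos, and J. L. Lebowitz, J. Comput. Phys. \textbf{17}, 10 (1975).

\bibitem{Gillespie} D. T. Gillespie, J. Comput. Phys. \textbf{22}, 403 (1976).

\bibitem{Slepoy} A. Slepoy, A. P. Thompson, and S. J. Plimpton, J. Chem. Phys. \textbf{128}, 205101 (2008).

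\bibitem{kmos} M. J. Hoffmann, S. Matera, and K. Reuter, Comput. Phys. Commun. \textbf{185}, 2138 (2014).

\bibitem{Casalegno} M. Casalegno, G. Raos, and R. Po, J. Chem. Phys. \textbf{132}, 094705 (2010).

\bibitem{SaundersKMC} W. R. Saunders, J. Grant, E. H. M\"uller, and I. Thompson, \emph{Fast electrostatic solvers for kinetic Monte Carlo simulations}, J. Comput. Phys. \textbf{410}, 109379 (2020), arXiv:1905.04065.

\bibitem{Viand} R. Ebrahimi Viand, B.-A. Bat-Erdene, K. Reuter, and S. Matera, \emph{Efficient kinetic Monte Carlo simulations with long-range electrostatic interactions}, arXiv:2609.12538 (2026).

\bibitem{Hoft} T. A. H\"oft and B. K. Alpert, SIAM J. Sci. Comput. \textbf{39}, A1038 (2017).

\bibitem{SaundersMC} W. R. Saunders, J. Grant, and E. H. M\"uller, J. Comput. Phys. \textbf{430}, 110099 (2021), arXiv:2006.16622.

\bibitem{Gao} X. Gao, S. Jiang, J. Liang, and Q. Zhou, \emph{An $O(\log N)$ Monte Carlo method for periodic Coulomb systems}, arXiv:2601.09288 (2026).

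\bibitem{MullerPRX} F. M\"uller, H. Christiansen, S. Schnabel, and W. Janke, Phys. Rev. X \textbf{13}, 031006 (2023).

\bibitem{MullerPRL} F. M\"uller and W. Janke, Phys. Rev. Lett. \textbf{136}, 227101 (2026).

\bibitem{Kapfer} S. C. Kapfer and W. Krauth, Phys. Rev. E \textbf{94}, 031302 (2016).

\bibitem{Michel} M. Michel, X. Tan, and Y. Deng, Phys. Rev. E \textbf{99}, 010105 (2019).

\bibitem{Lewis} P. A. W. Lewis and G. S. Shedler, Naval Res. Logist. Q. \textbf{26}, 403 (1979).

\bibitem{Thanh} V. H. Thanh, C. Priami, and R. Zunino, J. Chem. Phys. \textbf{141}, 134116 (2014).

\bibitem{Schulze} T. P. Schulze and P. Smereka, J. Mech. Phys. Solids \textbf{57}, 521 (2009).

\bibitem{Beskos} A. Beskos and G. O. Roberts, Ann. Appl. Probab. \textbf{15}, 2422 (2005).

\bibitem{Fukui} K. Fukui and S. Todo, J. Comput. Phys. \textbf{228}, 2629 (2009).

\bibitem{Greengard} L. Greengard and V. Rokhlin, J. Comput. Phys. \textbf{73}, 325 (1987).

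\bibitem{Brandt} A. Brandt and A. A. Lubrecht, J. Comput. Phys. \textbf{90}, 348 (1990).

\bibitem{MVN} Y. Matias, J. S. Vitter, and W.-C. Ni, \emph{Dynamic generation of discrete random variates}, Theory Comput. Syst. \textbf{36}, 329 (2003).

\bibitem{HMM} T. Hagerup, K. Mehlhorn, and J. I. Munro, \emph{Maintaining discrete probability distributions optimally}, in ICALP 1993, Lecture Notes in Computer Science Vol.~700 (Springer, Berlin, 1993), p.~253.

\bibitem{Arlazarov} V. L. Arlazarov, E. A. Dinic, M. A. Kronrod, and I. A. Faradzev, Soviet Math. Dokl. \textbf{11}, 1209 (1970).

\bibitem{Walker} A. J. Walker, ACM Trans. Math. Softw. \textbf{3}, 253 (1977).

\end{thebibliography}

\end{document}
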